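\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the CLT for group actions]
{A short proof of the Central Limit Theorem for exponentially mixing group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Central Limit Theorem of Bj\"orklund and Gorodnik
for group actions which are exponentially mixing of all orders, in its most
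general form. An induction on the number of observables shows that two products
of translates are almost uncorrelated if they are far from each other. Stein's
local argument, applied to monomials, then yields the Gaussian recursion for the
moments. No cumulants or partitions are needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Central limit theorems and multiple mixing}

A recurring theme in ergodic theory is that sums of regular observables along
the orbits of a chaotic system fluctuate like sums of independent random
variables. If $\tau$ is a measure-preserving map of a probability space
$(X,\mu)$ and $\mu(f)=0$, then the Central Limit Theorem (CLT) for $f$ is the
assertion that
\[
\frac{1}{\sqrt N}\sum_{k=1}^N f\circ\tau^k \implies N(0,\sigma^2)
\quad\text{as $N\to\infty$}.
\]
Here $\implies$ stands for convergence in distribution with respect to $\mu$,
and $N(0,\sigma^2)$ is the centred Gaussian law of variance $\sigma^2$, which is
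the point mass at zero if $\sigma=0$.

The same question can be asked for the translates $h\cdot f=f\circ h^{-1}$ under
a measure-preserving action of a group $H$, where there is in general no past
and no future to condition on. Bj\"orklund and Gorodnik \cite{BG} showed that
exponential decay of the correlations
\[
\mu\big((h_1\cdot f_1)\cdots(h_r\cdot f_r)\big)-\mu(f_1)\cdots\mu(f_r),
\qquad r\geq2,
\]
in the smallest distance between $h_1,\ldots,h_r$ is enough for a CLT. The
purpose of this note is to give a simpler proof of their theorem.

\subsection{The main result}

Consider a locally compact second countable group $H$ with a left Haar measure
$m_H$ and a left-invariant metric $d$, and write $B(h,\rho)$ for the open ball
with centre $h$ and radius $\rho$. The pair $(H,d)$ has \emph{sub-exponential
growth} if $d$ is proper and
\begin{equation}\label{subexp}
m_H(B(e,\rho))\leq \exp(o(\rho))\quad\text{as $\rho\to\infty$}.
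\end{equation}
Compact sets $F_T\subset H$ with non-empty interiors form a \emph{right F\o lner
sequence} if $m_H(F_T\,\triangle\,F_Th)=o(m_H(F_T))$ for each $h\in H$. The
mixing hypothesis below refers to an algebra $\cA$ of bounded functions with a
family of Sobolev-type semi-norms; it is recalled in Section~\ref{sec:def}.

\begin{theorem}[Sub-exponential growth and CLT; {\cite[Thm.~1.1]{BG}}]
\label{thm:folner}
Assume that $H\curvearrowright(X,\mu)$ is exponentially mixing of all orders on
$\cA$ and that $(H,d)$ has sub-exponential growth. If $(F_T)$ is a right
F\o lner sequence with $m_H(F_T)\to\infty$, and $f\in\cA$ has mean zero, then
\[
\frac{1}{m_H(F_T)^{1/2}}\int_{F_T}h\cdot f\,dm_H(h)\implies N(0,\sigma_f^2),
\qquad
\sigma_f^2=\int_H\langle f,h\cdot f\rangle\,dm_H(h).
\]
\end{theorem}

As in \cite{BG}, this is a special case of a result for arbitrary averaging
measures, Theorem~\ref{thm:general} below, and it is that result which we prove.

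\subsection{Connections to earlier works}

The proof in \cite{BG}, which is also presented in the survey \cite{Gor}, shows
that all cumulants of order at least three tend to zero. Cumulants had been used
before by Cohen and Conze \cite{CC} for commuting endomorphisms of compact
abelian groups. The argument of \cite{BG} has three components: a covering of
$H^r$ by regions indexed by partitions of $\{1,\ldots,r\}$ and by a recursively
chosen sequence of scales, an approximate factorization of all sub-correlations
on each region, and a combinatorial identity which makes the conditional
cumulants vanish. The cumulant method remains in use in recent work; see for
instance \cite{ADG,BFG}.

Here these components are replaced by one covariance bound
(Lemma~\ref{lem:cov}) and the mean value theorem. The two underlying ideas have
well-known sources.

First, the device of regarding nearby translates as a single observable, at the
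price of a larger norm, is taken from \cite[\S\S 9--10]{BG}. We apply it to just
one pair of points, inside an induction, so that the clusters and their scales
never have to be described. The resulting bound, for the covariance of two
products across a gap, resembles the weak dependence conditions of Doukhan and
Louhichi \cite{DL}.

Second, the removal of two nested neighbourhoods of a summand is the standard
local argument in Stein's method \cite{St}; see \cite{BKR,CS}, as well as
Bolthausen's related proof \cite{Bo} for mixing random fields. Hella, Lepp\"anen
and Stenlund \cite{HLS} adapted Stein's method to dynamical systems. They assume
that one summand is almost uncorrelated with non-polynomial functions of the
distant part of the sum, and such an estimate is not directly provided by mixing
of each fixed order. We therefore test only against monomials and do not solve
Stein's equation. Polynomial test functions are themselves a familiar way to
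extract moments from identities of Stein type; see for instance \cite{Ch}.

The contribution of this note is thus the inductive proof of
Lemma~\ref{lem:cov}, together with the observation that this lemma and Stein's
argument give the full theorem.

\subsection{A general Central Limit Theorem}

We now drop all assumptions on the growth of $H$. For a finite positive Borel
measure $\nu$ on $H$, put
\[
\|\nu\|=\nu(H)\quad\text{and}\quad \nu*f=\int_H h\cdot f\,d\nu(h).
\]

\begin{theorem}[General CLT; {\cite[Thm.~1.5]{BG}}]
\label{thm:general}
Assume that $H\curvearrowright(X,\mu)$ is exponentially mixing of all orders on
$\cA$. Let $\nu_T$ be finite positive Borel measures on $H$ with
$\|\nu_T\|\to\infty$ and
\begin{equation}\label{spread}
\lim_{T\to\infty}\int_H\nu_T\big(B(h,c\log\|\nu_T\|)\big)^{r-1}\,d\nu_T(h)=0
\end{equation}
for all integers $r\geq3$ and all $c>0$. If $f\in\cA$ has mean zero and
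\begin{equation}\label{variance}
\lim_{T\to\infty}\|\nu_T*f\|_{L^2}=\sigma_f<\infty,
\end{equation}
then $\nu_T*f\implies N(0,\sigma_f^2)$ as $T\to\infty$.
\end{theorem}

The applications to Cartan actions and to unipotent flows at lacunary times in
\cite{BG} are deduced there from these two theorems, and we do not repeat them.

\begin{remark}
It is enough to assume \eqref{spread} for $r=3$ and all $c>0$. Indeed,
$B(h,\rho)\subset B(g,2\rho)$ whenever $g\in B(h,\rho)$, so
\[
\nu(B(h,\rho))^3\leq\int_H\nu(B(g,2\rho))^2\,d\nu(g).
\]
Hence the case $r=3$ forces the masses of the balls in \eqref{spread} to tend
to zero uniformly in $h$, and the cases $r>3$ follow.
\end{remark}

\subsection{Structure of the paper}

Section~\ref{sec:def} lists the hypotheses, and Section~\ref{sec:folner}
contains the routine passage from Theorem~\ref{thm:general} to
Theorem~\ref{thm:folner}. Theorem~\ref{thm:general} is proved in
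Sections~\ref{sec:general} and~\ref{sec:rec}. The statements depend on each
other as follows:
\[
\text{Theorem~\ref{thm:folner}}\ \longleftarrow\
\text{Theorem~\ref{thm:general}}\ \longleftarrow\
\text{Proposition~\ref{prop:rec}}\ \longleftarrow\
\text{Lemma~\ref{lem:cov}}.
\]
The only result which we use without proof, beyond basic measure theory, is the
classical method of moments (Proposition~\ref{prop:moments}).

\section{Definitions and standing technical assumptions}
\label{sec:def}

Our setting is that of \cite[\S 2]{BG}. The group $H$ is locally compact and
second countable, $d$ is a left-invariant (Borel) metric on it, and the action
on $(X,\mu)$ is jointly measurable and measure-preserving. All functions are
real-valued. The notation $A\ll B$, or $A=O(B)$, means that $|A|\leq CB$ for a
constant $C$. This constant may always depend on the data fixed in this section;
further dependence is indicated by subscripts or in the text.

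We are given an $H$-invariant sub-algebra $\cA\subset L^\infty(X,\mu)$,
semi-norms $\cN=(N_s)_{s\geq1}$ on $\cA$, and numbers $\sigma_s>0$, such that
for all $f,f'\in\cA$ and $h\in H$,
\begin{align}
N_s(f)&\ll_s N_{s+1}(f),\label{mono}\\
\|f\|_{L^\infty}&\ll_s N_s(f),\label{sup}\\
N_s(h\cdot f)&\ll_s e^{\sigma_s d(h,e)}N_s(f),\label{transl}\\
N_s(ff')&\ll_s N_{s+1}(f)\,N_{s+1}(f').\label{prod}
\end{align}

\begin{definition}[Exponential mixing of all orders]
The action is \emph{exponentially mixing of all orders} on $\cA$ if to each
$r\geq2$ there correspond $\delta_r>0$ and an integer $s_r>0$ such that
\begin{equation}\label{mix}
\mu\Big(\prod_{i=1}^r h_i\cdot f_i\Big)-\prod_{i=1}^r\mu(f_i)
\ll_{r,s}
\exp\Big(-\delta_r\min_{i\neq j}d(h_i,h_j)\Big)\prod_{i=1}^rN_s(f_i)
\end{equation}
whenever $s>s_r$, $f_1,\ldots,f_r\in\cA$ and $h_1,\ldots,h_r\in H$.
\end{definition}

This property is in force for the rest of the paper. We write
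$\Cov(P,Q)=\mu(PQ)-\mu(P)\mu(Q)$. Since all our functions are bounded and all
our averaging measures are finite, Fubini's Theorem will be used freely.

\section{Proof of Theorem \ref{thm:folner} assuming Theorem \ref{thm:general}}
\label{sec:folner}

We follow \cite[\S 3]{BG}. Put $M_T=m_H(F_T)^{1/2}$ and
$\nu_T=M_T^{-1}\,m_H|_{F_T}$, so that $\|\nu_T\|=M_T\to\infty$.

\subsection{Checking condition \eqref{spread}}

By left-invariance, every ball of radius $\rho$ has $\nu_T$-measure at most
$M_T^{-1}m_H(B(e,\rho))$. In view of \eqref{subexp}, the integral in
\eqref{spread} is therefore at most
\[
M_T^{2-r}\,m_H\big(B(e,c\log M_T)\big)^{r-1}\leq M_T^{2-r+o(1)},
\]
which tends to zero for $r\geq3$.

\subsection{Calculating the variance}

Let $\phi(h)=\langle f,h\cdot f\rangle$. By \eqref{mix} with $r=2$ and
\eqref{subexp},
\[
\int_H|\phi|\,dm_H\ll_f\sum_{k\geq0}e^{-\delta_2k}\,m_H(B(e,k+1))<\infty.
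\]
Since $\langle g\cdot f,gh\cdot f\rangle=\phi(h)$ and $m_H$ is left-invariant,
\[
\|\nu_T*f\|_{L^2}^2=\int_H\frac{m_H(F_T\cap F_Th^{-1})}{m_H(F_T)}\,\phi(h)\,dm_H(h).
\]
The ratio lies in $[0,1]$ and tends to $1$ for each $h$, by the F\o lner
property. Dominated convergence gives \eqref{variance} with
$\sigma_f^2=\int_H\phi\,dm_H$, and Theorem~\ref{thm:general} applies. \qed

\section{An outline of the proof of Theorem \ref{thm:general}}
\label{sec:general}

The moments $m_n$ of $N(0,\sigma^2)$ are determined by
\begin{equation}\label{gauss}
m_0=1,\qquad m_1=0,\qquad m_{n+1}=n\sigma^2m_{n-1}\quad(n\geq1).
\end{equation}
We shall use the following criterion; see \cite{FS}, or
\cite[Ex.~30.1 and Thm.~30.2]{Bi}. For $\sigma=0$ it follows from Chebyshev's
inequality.

\begin{proposition}[Moments and CLT]\label{prop:moments}
Let $\sigma\geq0$, and let $Z_T$ be bounded measurable functions on $(X,\mu)$
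with $\mu(Z_T^n)\to m_n$ for every $n\geq1$. Then $Z_T\implies N(0,\sigma^2)$.
\end{proposition}

\subsection{Main proposition}

The next result, proved in Section~\ref{sec:rec}, says that the moments of
$\nu*f$ almost satisfy \eqref{gauss} when $\nu$ is spread out.

\begin{proposition}[Recursion for moments]\label{prop:rec}
For each $n\geq2$ there is $\eps>0$ with the following property. Let $f\in\cA$
have mean zero, let $\nu$ be a finite positive Borel measure on $H$, and let
$R>0$. Put $Z=\nu*f$ and $b(h)=\nu(B(h,2R))$. Then
\begin{multline}\label{rec}
\mu(Z^{n+1})-n\,\mu(Z^2)\,\mu(Z^{n-1})\\
\ll_{n,f}\ \mu(|Z|^{n-2})\int_Hb^2\,d\nu+\int_Hb^n\,d\nu+e^{-\eps R}\|\nu\|^{n+1}.
\end{multline}
\end{proposition}

Here and below, zeroth powers are equal to $1$.

\subsection{Proof of Theorem \ref{thm:general} assuming Proposition \ref{prop:rec}}

Put $Z_T=\nu_T*f$ and $\sigma=\sigma_f$. We prove by induction that
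$\mu(Z_T^k)\to m_k$ for all $k$. For $k\leq2$ this follows from $\mu(f)=0$ and
\eqref{variance}. Let $n\geq2$, and suppose that it holds for all $k\leq n$.
Then $\mu(|Z_T|^{n-2})$ is bounded in $T$, because $|t|^{n-2}\leq1+t^k$ for the
even number $k\in\{n-2,n-1\}$.

For large $T$, apply \eqref{rec} to $\nu_T$ with
\[
R=\frac{n+2}{\eps}\,\log\|\nu_T\|.
\]
The two integrals tend to zero by \eqref{spread}, with $r=3$ and $r=n+1$, and
the last term equals $\|\nu_T\|^{-1}$. Hence
\[
\mu(Z_T^{n+1})=n\,\mu(Z_T^2)\,\mu(Z_T^{n-1})+o(1)\longrightarrow
n\sigma^2m_{n-1}=m_{n+1}.
\]
This completes the induction, and Proposition~\ref{prop:moments} gives the
theorem. \qed

\section{Proof of Proposition \ref{prop:rec}}
\label{sec:rec}

The bound \eqref{mix} is useful only when all the points $h_i$ are far apart.
The following lemma asks only for a gap between two groups of points, and
imposes no condition inside either group.

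\begin{lemma}[Decorrelation across a gap]\label{lem:cov}
For each $r\geq2$ there are $\eps_r>0$ and an integer $s\geq1$ with the
following property. Let $f_1,\ldots,f_r\in\cA$, $h_1,\ldots,h_r\in H$,
$1\leq k<r$ and $R>0$. If $d(h_i,h_j)\geq R$ for all $i\leq k<j$, then
\begin{equation}\label{cov}
\Cov\Big(\prod_{i\leq k}h_i\cdot f_i,\ \prod_{j>k}h_j\cdot f_j\Big)
\ll_r e^{-\eps_rR}\prod_{i=1}^rN_s(f_i).
\end{equation}
\end{lemma}

\subsection{Proof of Proposition \ref{prop:rec} assuming Lemma \ref{lem:cov}}

Put $\eps=\min(\eps_2,\eps_{n+1})$ and $M=\|\nu\|$. In this proof the implicit
constants depend on $n$ and $f$, but not on $\nu$, $R$ or $h$. Fix $h\in H$,
write $F=h\cdot f$ and $b=b(h)$, and define
\[
Y=\int_{B(h,R)}g\cdot f\,d\nu(g),\qquad U=Z-Y,\qquad
V=\int_{H\setminus B(h,2R)}g\cdot f\,d\nu(g).
\]

Every point of $H\setminus B(h,R)$ is at distance at least $R$ from $h$, and
every point of $H\setminus B(h,2R)$ is at distance at least $R$ from all of
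$B(h,R)$. We expand the powers of $U$ and $V$ as multiple integrals, and apply
Lemma~\ref{lem:cov} under the integral sign. Since $\mu(F)=0$, this gives
\begin{gather}
\mu(FU)\ll e^{-\eps R}M,\label{far1}\\
\mu(FU^n)\ll e^{-\eps R}M^n
\quad\text{and}\quad
\Cov(FY,V^{n-1})\ll e^{-\eps R}M^n.\label{far2}
\end{gather}

At each point of $X$, both $U$ and $V$ lie in the interval with centre $Z$ and
radius $\|f\|_{L^\infty}b$. On this interval, the derivative of
$t\mapsto t^{n-1}$ is $O(W)$, where $W=|Z|^{n-2}+b^{n-2}$. By the mean value
theorem, $Z^n-U^n=nY\xi^{n-1}$ for some $\xi$ in the same interval. As
$Y\ll b$, we obtain the pointwise estimates
\begin{align}
Z^n&=U^n+nYV^{n-1}+O(b^2W),\label{near1}\\
V^{n-1}&=Z^{n-1}+O(bW).\label{near2}
\end{align}

Put $E=b^2\mu(W)+e^{-\eps R}M^n$. Then
\begin{align*}
\mu(FZ^n)
&=\mu(FU^n)+n\,\mu(FYV^{n-1})+O(E)&&\text{by \eqref{near1}}\\
&=n\,\mu(FY)\,\mu(V^{n-1})+O(E)&&\text{by \eqref{far2}}\\
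&=n\,\mu(FY)\,\mu(Z^{n-1})+O(E)&&\text{by \eqref{near2} and $FY\ll b$}\\
&=n\,\mu(FZ)\,\mu(Z^{n-1})+O(E)&&\text{by \eqref{far1} and $Z\ll M$.}
\end{align*}
We now integrate over $h$ with respect to $\nu$. Since
$\int_H h\cdot f\,d\nu(h)=Z$, the result is \eqref{rec}. \qed

\subsection{Proof of Lemma \ref{lem:cov}}

We argue by induction on $r$. For $r=2$ the claim is \eqref{mix}. Let $r\geq3$,
and suppose that the lemma holds for $r-1$ with the rate $\eps_{r-1}$ and the
semi-norm $N_t$. Put
\[
\eta=\min\Big(1,\frac{\eps_{r-1}}{2\sigma_{t+1}}\Big),\quad
\delta=\min(\delta_2,\ldots,\delta_r),\quad
s=1+\max(t,s_2,\ldots,s_r).
\]

\emph{Case 1: $d(h_i,h_j)\geq\eta R$ for all $i\neq j$.}
We apply \eqref{mix} to each of the three means in the covariance; a mean with a
single factor requires only the invariance of $\mu$. The main terms cancel. In
view of \eqref{sup}, what remains is
$O_r\big(e^{-\delta\eta R}\prod_iN_s(f_i)\big)$.

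\emph{Case 2: $d(h_i,h_j)<\eta R$ for some $i\neq j$.}
Since $\eta\leq1$, the indices $i$ and $j$ belong to the same one of the two
products. We merge the corresponding factors:
\[
(h_i\cdot f_i)(h_j\cdot f_j)=h_i\cdot f',\qquad\text{where }
f'=f_i\,\big((h_i^{-1}h_j)\cdot f_j\big)\in\cA.
\]
By \eqref{prod}, \eqref{transl} and the left-invariance of $d$,
\[
N_t(f')\ll_r e^{\sigma_{t+1}\eta R}N_{t+1}(f_i)N_{t+1}(f_j)
\leq e^{\eps_{r-1}R/2}N_{t+1}(f_i)N_{t+1}(f_j).
\]
The covariance is unchanged, but it now has $r-1$ factors. As we have only
deleted the point $h_j$, the gap between the two groups is still at least $R$.
By the induction hypothesis and \eqref{mono}, the covariance is
$O_r\big(e^{-\eps_{r-1}R/2}\prod_iN_s(f_i)\big)$.

In both cases \eqref{cov} holds with $\eps_r=\min(\delta\eta,\eps_{r-1}/2)$.
\qed

\end{document}
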